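\documentclass[12pt, twoside, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\mach}{\mathcal M}
\newcommand{\Start}{\mathsf{start}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\acc}{\mathsf{acc}}
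\newcommand{\rej}{\mathsf{rej}}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}

\title{Penney's game for permutations is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 03D35, 05A15, 60C05}
\keywords{Consecutive permutation patterns, Penney's game, Conway's formula,
cluster method, counter machines, undecidability}

\begin{document}

\begin{abstract}
Two players each name a permutation of length $k$. The winner of Penney's
game for permutations is the player whose permutation appears first as the
relative order of $k$ consecutive terms of a continuous i.i.d.\ sequence.
For the original game, played with words, Conway's formula gives the exact
odds. We prove that the permutation game has no such rule. No algorithm
decides whether two given permutations form a fair game, and no algorithm
can name, for every pair, a player who wins with probability at least one
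half. We also construct fair games in which one player is strictly ahead at
every sufficiently large finite horizon, so the bijective criterion for
fairness used by Elizalde and Lin is not a necessary condition. The proof
turns a counter machine into two permutations whose chains of overlapping
occurrences cancel, except for chains that record a halting computation and
three further families that cancel only over an infinite horizon.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Penney's game~\cite{Penney}, two players bet on which of two words will
appear first in a sequence of coin tosses. The game is nontransitive, but
its odds are easy to find. Conway's formula, published by
Gardner~\cite{Gardner}, gives them as a ratio of two integers that are read
off from the overlaps of the words. Proofs and generalizations are due to
Li~\cite{Li} and to Guibas and Odlyzko~\cite{GO}, and Felix~\cite{Felix}
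characterized the best responses of the second player.

Consecutive patterns in permutations have an enumerative theory parallel to
that of factors in words, which goes back to Elizalde and Noy~\cite{EN03}.
Its main tool is the cluster method of Goulden and Jackson~\cite{GJ}. For
permutations, a prescribed arrangement of overlapping occurrences can be
realized in many ways, and these are the linear extensions of a
poset~\cite{DK,EN}. Even when one overlap is simply repeated, the resulting
counts are very varied, as Blitvi\'c, Kammoun and
Steingr\'imsson~\cite{BKS} show.

Elizalde and Lin~\cite{EL} carried Penney's game over to this setting. They
found the odds for all pairs of length three and gave infinite families of
fair pairs. They also observed that there seems to be no simple expression
for the odds in general. Roy Choudhury~\cite{RC} then proved their
conjecture that $a_ka_1\cdots a_{k-1}$ always beats $a_1\cdots a_k$, by
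expanding the advantage as a series over clusters and showing that an
initial part of the series outweighs its tail. Estimates of this kind
cannot recognize a pair for which the series cancels exactly.

In this paper we consider arbitrary pairs. Let $X_1,X_2,\ldots$ be
independent and uniform on $[0,1]$. Write $\st(x_1\cdots x_m)$ for the
permutation with the same relative order as $x_1,\ldots,x_m$. For
$\pi\in\Sn_k$, let $T_\pi$ be the least $n\ge k$ with
$\st(X_{n-k+1}\cdots X_n)=\pi$. Given distinct $A,B\in\Sn_k$, the
\emph{advantage} of $B$ and its \emph{lead at horizon $n$} are
\begin{align*}
 L&=\Prb(T_B<T_A)-\Prb(T_A<T_B),\\
 L_n&=\Prb(T_B<T_A,\ T_B\le n)-\Prb(T_A<T_B,\ T_A\le n).
\end{align*}
The game \emph{favors} $B$ if $L>0$, favors $A$ if $L<0$, and is
\emph{fair} if $L=0$. Let $u_n^A$ and $u_n^B$ count the orderings of
$X_1,\ldots,X_n$ for which the game ends at time $n$ with $A$ and with $B$.
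Then $L_n=\sum_{m\le n}(u_m^B-u_m^A)/m!$.

\begin{example}\label{ex:tie}
Take $A=123$ and $B=132$. At time four the game ends with $A$ for the
orderings $2134$, $3124$, $4123$, and with $B$ for $2143$, $3142$, $4132$.
Exchanging the last two entries matches the two lists. The same exchange
works at every time~\cite{EL}, so $u_n^A=u_n^B$ for all $n$ and the game is
fair.
\end{example}

The example illustrates the basic criterion of Elizalde and
Lin~\cite[Corollary~3.8]{EL}: a game is fair if
\begin{equation}\label{eq:criterion}
 u_n^A=u_n^B\quad\text{for every }n.
\end{equation}
They call such pairs tied. Any analogue of Conway's formula, and any
effective description of the tied pairs, should at least provide the
following.

\begin{question}\label{q:main}
Is there an algorithm that takes two permutations of the same length and
decides whether their game is fair?
\end{question}

We prove that there is none. The statement refers to two-counter machines,
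which can simulate arbitrary Turing machines and are recalled in
Section~\ref{sec:machines}.

\begin{theorem}\label{thm:main}
There is an algorithm that converts each two-counter machine $\mach$ into
an integer $k$ and distinct permutations $A,B\in\Sn_k$ such that
\[
 \Prb(T_B<T_A)\ \begin{cases}
 >\frac12&\text{if $\mach$ accepts},\\[1mm]
 <\frac12&\text{if $\mach$ rejects},\\[1mm]
 =\frac12&\text{if $\mach$ runs forever}.
 \end{cases}
\]
Moreover, if $\mach$ makes at least $t$ moves, then $L_n\le0$ for all
$n\le t$, and $L_n<0$ for $8k\le n\le t$.
\end{theorem}

Thus no algorithm can express the odds in a class of numbers for which
equality with $1/2$ can be tested. We deduce in Section~\ref{sec:proof}
that no algorithm can even pick a player who is not at a disadvantage, and
that a nonzero advantage has no computable lower bound in terms of $k$. By
contrast, the advantage of the rotation is at least a constant times
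$1/k$~\cite{RC}.

Applying Theorem~\ref{thm:main} to a machine that never stops shows that
fairness does not imply~\eqref{eq:criterion}.

\begin{theorem}\label{thm:fair}
There are an integer $k$ and distinct $A,B\in\Sn_k$ whose game is fair,
although $L_n<0$ for every $n\ge8k$.
\end{theorem}

In fact~\eqref{eq:criterion} fails for every pair in
Theorem~\ref{thm:main}. Fairness therefore remains undecidable among the
pairs to which the criterion does not apply. None of this prevents
numerical approximation of the odds, and it does not settle the problem of
finding an optimal response~\cite[Problem~6.2]{EL}.

The closest earlier result that we know is due to Garrabrant and
Pak~\cite[Theorem~1.3]{GP}. They encoded two-stack automata in large finite
sets of classical patterns, and proved that it is undecidable whether two
such sets have the same numbers of avoiders modulo two. Here only two
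patterns are available, and we must control a real number exactly. The main
obstacle is that the allowed overlaps of two patterns can follow each other
in any order, so an incorrect computation cannot be forbidden. We arrange
instead that every incorrect computation helps both players equally.

The paper proceeds as follows. Section~\ref{sec:clusters} gives a cluster
formula for $L_n$. Section~\ref{sec:cells} introduces patterns whose
clusters are counted by a product. In Section~\ref{sec:networks} we use
these patterns to realize weighted walks in a finite graph, and in
Section~\ref{sec:machines} we simulate counter machines by such walks.
Section~\ref{sec:proof} proves the two theorems and their corollaries, and
Section~\ref{sec:questions} lists open questions. No step relies on a
computer calculation.

Throughout, $k\ge3$ and all occurrences are consecutive. We write $[S]$ for
the number that is $1$ when the statement $S$ holds and $0$ otherwise.

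\section{Tight clusters and the lead}\label{sec:clusters}

This section expresses $L_n$ through clusters in which successive
occurrences share at least two entries. Fix distinct $A,B\in\Sn_k$. A
\emph{window} is a set of $k$ consecutive positions, and a \emph{target} is
a window whose entries have pattern $A$ or $B$.

\begin{definition}\label{def:tight}
A \emph{tight cluster} of length $n$ is a permutation $\pi\in\Sn_n$ with a
set of marked targets, such that the first and last windows are marked and
any two successive marked windows share at least two positions. If there
are $m+1$ marks, its \emph{weight} is $(-1)^m$ when the last window has
pattern $B$, and $-(-1)^m$ when it has pattern $A$. Its \emph{type} is
$(i,j)$, where $i$ entries are smaller than $\pi_1$ and $j$ entries are
larger. Let $d_{i,j}$ be the total weight of the tight clusters of type
$(i,j)$.
\end{definition}

Put $T=\min(T_A,T_B)$. For $0<z<1$ and $m\ge1$, define
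\[
 f_{i,j}(z)=\frac{z^i(1-z)^j}{i!\,j!},\qquad
 g_m(z)=\Prb(T>m\mid X_m=z),\qquad
 G_m=g_1+\cdots+g_m,
\]
and set $g_m=G_m=0$ for $m\le0$. Note that $g_1=1$.

The next lemma refines the factorization in~\cite[Lemma~2.2]{RC}. It treats
an overlap of one entry by conditioning on the value of that entry, in the
spirit of the integral operators of Ehrenborg, Kitaev and
Perry~\cite{EKP}.

\begin{lemma}\label{lem:lead}
For every $n\ge1$,
\begin{equation}\label{eq:lead}
 L_n=\sum_{i,j\ge0}d_{i,j}\int_0^1G_{n-i-j}(z)\,f_{i,j}(z)\,dz.
\end{equation}
Only finitely many terms of the sum are nonzero.
\end{lemma}

\begin{proof}
The last assertion holds because $G_{n-i-j}=0$ for $i+j\ge n$. Consider the
random variable that equals $1$ if the game ends at time $n$ with $B$,
equals $-1$ if it ends at time $n$ with $A$, and equals $0$ otherwise. Its
expectation is $L_n-L_{n-1}$, where $L_0=0$. By inclusion--exclusion it is
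\[
 \pm\sum_S(-1)^{|S|-1}\,[\text{every window of $S$ is a target}],
\]
where $S$ runs over the sets of windows in $\{1,\ldots,n\}$ that contain
the last window, and the sign is positive when that window has pattern $B$.

Let $S'$ be the longest final segment of $S$ in which successive windows
share at least two positions, and let $h$ be the first position covered by
$S'$. For fixed $S'$, the set $S\setminus S'$ is an arbitrary set of windows
in $\{1,\ldots,h\}$. Summing over it gives the factor $[T>h]$. The
remaining factor is the weight of the tight cluster that $S'$ marks on
$\st(X_h\cdots X_n)$, or zero if some window of $S'$ is not a target.

Given $X_h=z$, the observations before and after $X_h$ are independent. If
$\pi$ has length $n-h+1$ and type $(i,j)$, then $h=n-i-j$, and the
conditional probability that $\st(X_h\cdots X_n)=\pi$ is $f_{i,j}(z)$.
Hence
\[
 L_n-L_{n-1}=\sum_{i,j\ge0}d_{i,j}\int_0^1g_{n-i-j}(z)\,f_{i,j}(z)\,dz.
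\]
Summing these differences proves~\eqref{eq:lead}.
\end{proof}

For instance, let $A=123$ and $B=132$. The tight clusters of length $n\ge3$
are $12\cdots n$ and $12\cdots(n-2)n(n-1)$, each with all its windows
marked. They have the same type and opposite weights. Thus every $d_{i,j}$
vanishes, which recovers Example~\ref{ex:tie}.

Disjoint windows are independent, and each is a target with probability
$2/k!$. Therefore $T$ is almost surely finite,
$L=2\,\Prb(T_B<T_A)-1$, and
\begin{equation}\label{eq:tail}
 |L-L_n|\le\Prb(T>n)=\int_0^1g_n(z)\,dz
 \le\Bigl(1-\frac2{k!}\Bigr)^{\lfloor n/k\rfloor}.
\end{equation}
If neither pattern is increasing, then the event $X_1<\cdots<X_m$ implies
$T>m$, so
\begin{equation}\label{eq:g-positive}
 g_m(z)\ge\frac{z^{m-1}}{(m-1)!}>0\qquad(m\ge1).
\end{equation}

\section{Cell patterns and their overlaps}\label{sec:cells}

We next build patterns whose tight clusters can be counted exactly. The
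idea is to reserve pairs of entries as walls. Earlier entries of a cluster
are then trapped between walls, and they pass from one occurrence to the
next in groups that never split.

Fix integers $p\ge3$ and $M\ge1$, and put $N=pM$. We call $1,\ldots,N$
\emph{cells} and divide them into $M$ consecutive \emph{blocks} of $p$
cells. Choose a nondecreasing map
$\varphi\colon\{1,\ldots,N\}\to\{0,\ldots,N\}$, integers $\alpha_q\ge0$, and
numbers $\beta_s\in\{0,1\}$, for $1\le q,s\le N$. We require
\begin{equation}\label{eq:normalization}
\begin{gathered}
 \varphi(1)=\varphi(2)=0,\quad\varphi(3)=2,\quad
 \beta_1=1,\quad\beta_2=0,\quad\alpha_1=0,\quad\alpha_N\ge1,\\
 \ell:=\sum_q\alpha_q+\sum_s\beta_s\ge2p.
\end{gathered}
\end{equation}

\begin{definition}\label{def:cell}
The \emph{cell pattern} with these data is the following permutation of
length $k=4N+\ell$.

\emph{Values.} The \emph{in-cell} $s$ is the list consisting of a wall
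$x_s^-$, then $\beta_s$ entries called \emph{probes}, then a wall $x_s^+$.
The \emph{out-cell} $q$ is the list consisting of a wall $y_q^-$, then the
in-cells $s$ with $\varphi(s)=q$ in increasing order of $s$, then
$\alpha_q$ entries called \emph{deposits}, then a wall $y_q^+$. From
smallest to largest, the entries of the pattern are the in-cells $1$ and
$2$, followed by the out-cells $1,\ldots,N$.

\emph{Positions.} The first $2N$ positions hold the in-walls $x_s^\pm$, one
block after another. The $2p$ walls of each block are arranged in the
relative order
\[
 \tau=5,\ 2p,\ 2p-1,\ \ldots,\ 6,\ 4,\ 3,\ 2,\ 1.
\]
The next $\ell$ positions hold the probes and deposits in decreasing order.
The last $2N$ positions hold the out-walls $y_q^\pm$, arranged in the same
way as the in-walls.
\end{definition}

Since $\varphi$ is nondecreasing, $x_1^-<x_1^+<x_2^-<\cdots<x_N^+$, and the
out-walls are ordered likewise. By~\eqref{eq:normalization}, the nine
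smallest entries of every cell pattern are
\begin{equation}\label{eq:bottom}
 x_1^-<\text{probe}<x_1^+<x_2^-<x_2^+<y_1^-<y_1^+<y_2^-<x_3^-.
\end{equation}
The entry in the first position is $x_3^-$.

For the rest of this section, $A$ and $B$ are distinct cell patterns with
the same $p$, $M$, $\varphi$, $\alpha$ and $\ell$. Their probe vectors are
$\beta^A$ and $\beta^B$.

\begin{lemma}\label{lem:overlaps}
If two different targets share at least two positions, then they share
exactly $2p(M-\delta)$ positions for some $\delta\in\{0,\ldots,M-1\}$. In
that case the walls $x_s^\pm$ of the later target are the walls
$y_{s+p\delta}^\pm$ of the earlier one, for $1\le s\le N-p\delta$.
\end{lemma}

\begin{proof}
Record ascents by $\up$ and descents by $\dn$. The largest middle entry is a
deposit of out-cell $N$, so it exceeds every in-wall. The smallest middle
entry is the probe in~\eqref{eq:bottom}, so it is below every out-wall.
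Hence both patterns have the descent word
\[
 (\up\,\dn^{2p-2}\,\up)^M\ \dn^{\ell-1}\ \up\
 (\up\,\dn^{2p-2}\,\up)^{M-1}\ \up\,\dn^{2p-2}.
\]
Suppose that the later target begins at position $h>1$ of the earlier one.
Then the suffix of this word that begins at letter $h$ is nonempty and is
also a prefix. The word ends with $\dn$ and begins with $\up\dn$, so this
suffix begins with $\up\dn$.

The first occurrence of the factor $\dn^{2p-1}$ begins at letter $2N+1$. If
$h\le2N$, the suffix would produce an earlier occurrence. Thus $h>2N$.
Beyond letter $2N$, the factor $\up\dn$ begins only at the first position
of a block of out-walls. This proves the first claim. The second follows
because all blocks of walls have the same arrangement $\tau$.
\end{proof}

We call $\delta$ the \emph{shift} of the overlap. The \emph{itinerary} of a
tight cluster is the list $U_0,\ldots,U_m\in\{A,B\}$ of the patterns of its
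marked windows, together with the shifts $\delta_1,\ldots,\delta_m$ between
them. For any such list, define the \emph{contents} $c_t(q)$ of the
out-cells by
\begin{equation}\label{eq:contents}
 c_t(q)=\alpha_q+\sum_{s:\,\varphi(s)=q}
 \bigl(2+\beta_s^{U_t}+c_{t-1}(s+p\delta_t)\bigr).
\end{equation}
The last term in the parentheses is read as zero when $t=0$ or
$s+p\delta_t>N$.

\begin{lemma}\label{lem:count}
The number of tight clusters with a given itinerary is
\begin{equation}\label{eq:product}
 \prod_{t=1}^m\ \prod_{s:\,\beta_s^{U_t}=1}
 \bigl(1+c_{t-1}(s+p\delta_t)\bigr).
\end{equation}
All of them have length $n$ and type $(i,n-1-i)$, where
\begin{equation}\label{eq:type}
 n=k+m(k-2N)+2p\sum_{t=1}^m\delta_t,\qquad
 i=8+[\,m\ge1\text{ and }\delta_1=0\,].
\end{equation}
\end{lemma}

\begin{proof}
We add the marked windows one at a time. We claim that every ordering of
the positions covered by windows $0,\ldots,t$, in which these windows have
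the prescribed patterns, has the following property, where $y_q^\pm$ are
the out-walls of window $t$.
\begin{itemize}
\item[$(*)$] Exactly $c_t(q)$ entries have values strictly between $y_q^-$
and $y_q^+$, for each $q$. Every other entry is an out-wall or lies below
$y_1^-$.
\end{itemize}
For $t=0$ this is Definition~\ref{def:cell}.

Fix an ordering for windows $0,\ldots,t-1$. The entries shared with window
$t$ are the walls of its in-cells $s\le N-p\delta_t$. They have the same
relative order in the fixed ordering and in $U_t$, and they cut the range
of values into gaps. As in~\cite[Lemma~4.1]{RC}, extending the ordering to
window $t$ amounts to choosing, in each gap, a shuffle of the old entries
with the new ones.

No new entry lies below $x_1^-$, which is the minimum of $U_t$. By $(*)$, no
old entry lies in a gap between $x_s^+$ and $x_{s+1}^-$, or above the
largest shared wall. The remaining gaps are the interiors of the shared
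in-cells. In-cell $s$ contains $c_{t-1}(s+p\delta_t)$ old entries and
$\beta_s^{U_t}\le1$ new ones. The number of extensions is therefore the
factor with index $t$ in~\eqref{eq:product}, whichever ordering was fixed.

In each extension, an old unshared entry lies below $x_1^-$ or inside a
shared in-cell $s$. Thus it lies below the new $y_1^-$ or inside the new
out-cell $\varphi(s)$. Counting the entries in each out-cell
gives~\eqref{eq:contents}, and proves $(*)$ for $t$. This
establishes~\eqref{eq:product}.

Window $t$ adds $k-2p(M-\delta_t)$ positions, which gives the formula for
$n$. By~\eqref{eq:bottom}, the first entry of the cluster exceeds eight
entries of window $0$ and lies inside its out-cell $2$. The minimum of each
later window is an out-wall of the preceding window, so these minima
increase. If $\delta_1\ge1$, the first entry is below the minimum of window
$1$, and $i=8$. If $\delta_1=0$, it lies inside in-cell $2$ of window $1$.
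The only new entry of that window below it is the probe of in-cell $1$. It
also lies below the wall $y_1^-$ of window $1$, hence below all later
windows. Thus $i=9$.
\end{proof}

\section{Clusters that follow a network}\label{sec:networks}

In this section we choose the cell data so that $A$ and $B$ cancel on all
itineraries except those that describe walks in a given graph. The contents
of certain cells will act as registers.

\begin{definition}\label{def:network}
A \emph{network} with registers $1,\ldots,R$ is a finite directed graph
$(V,E)$ without loops or repeated edges, equipped with the data below. Its
vertices are called \emph{stations}, and $\In(v)$ is the set of stations
with an edge to $v$.
\begin{enumerate}
\item There is a station $\Start$ with no incoming edge and a different
station $\End$ with no outgoing edge. The edges into $\End$ are the
\emph{exits}. There is at least one exit, and each exit has a sign $\pm1$.
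\item Each edge that is not an exit \emph{reads} at most one register.
\item For each station $v\ne\End$ and register $r$, there are integers
$\kappa_{v,r}\in\{0,1\}$ and $\lambda_{v,r}\ge0$. If $\kappa_{v,r}=1$, then
$\lambda_{v,r}\ge3|\In(v)|$.
\item If $v\ne v'$ and both $\In(v)$ and $\In(v')$ have at least two
elements, then these sets are disjoint.
\end{enumerate}
\end{definition}

Along a walk $v_0=\Start,v_1,v_2,\ldots$, register $r$ takes the values
\begin{equation}\label{eq:registers}
 \rho_0(r)=\lambda_{\Start,r},\qquad
 \rho_t(r)=\kappa_{v_t,r}\,\rho_{t-1}(r)+\lambda_{v_t,r}\quad(v_t\ne\End).
\end{equation}
The edge $(v_{t-1},v_t)$ has the \emph{factor} $1+\rho_{t-1}(r)$ if it reads
$r$, and the factor $1$ if it reads nothing. A \emph{run} is a walk $\omega$
from $\Start$ to $\End$. Its number of edges is $|\omega|$, and its weight
$\wt(\omega)$ is the product of its factors times the sign of its exit.

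For instance, if a station has $\kappa_{v,r}=0$ and $\lambda_{v,r}=w-1$, and
the next edge of the run reads $r$, then that edge has the factor $w$. Any
positive integer can be produced in this way.

\begin{definition}\label{def:layout}
A \emph{layout} of a network consists of an integer $M$ and integers
$\xi_v,\eta_v\in\{1,\ldots,M\}$, for $v\in V$, with the following
properties.
\begin{enumerate}
\item The $\xi_v$ are distinct, $\xi_{\Start}=1$, and $\xi_u<\xi_v$ implies
$\eta_u<\eta_v$.
\item The \emph{labels} $\delta(u,v)=\eta_u-\xi_v$ of the edges $(u,v)$ are
nonnegative and distinct.
\end{enumerate}
\end{definition}

Given a layout and integers $p$ and $k$, put $N=pM$. The \emph{length} and
\emph{type} of a run are obtained from~\eqref{eq:type} by taking
$\delta_1,\ldots,\delta_m$ to be its labels.

\begin{proposition}\label{prop:realization}
Given a network with a layout, put $p=(R+2)(|V|+4)$ and $N=pM$. Let $\ell$
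be an integer with
\begin{equation}\label{eq:room}
 \ell\ge2p+M+3|E|+\sum_{v\ne\End}\ \sum_{r=1}^R\lambda_{v,r}.
\end{equation}
Then one can compute distinct cell patterns $A$ and $B$ of length
$k=4N+\ell$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:realization}
 d_{i,j}=\sum_{\omega\text{ a run of type }(i,j)}(-2)^{|\omega|}\wt(\omega).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Coordinates.} By Definition~\ref{def:network}(4), we can list the
stations so that each set $\In(v)$ is consecutive. Divide each block into
$R+2$ consecutive \emph{rows}, named $\oplus,\ominus,1,\ldots,R$ in this
order. The $|V|+4$ cells of a row belong to \emph{columns} named
$\mathsf a,\mathsf b,\mathsf c$, then the stations in the listed order, and
finally $\mathsf w$. We write a cell as a triple (block, row, column), so
the cells are ordered lexicographically. A shift $\delta$ identifies the
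in-cell $(\xi,r,\cdot\,)$ with the preceding out-cell
$(\xi+\delta,r,\cdot\,)$ in the same column.

The rows $\oplus$ and $\ominus$ serve as two extra registers. For them we
set
\[
 \lambda_{\Start,\oplus}=3,\qquad\lambda_{\Start,\ominus}=2,\qquad
 \lambda_{v,\oplus}=\lambda_{v,\ominus}=3|\In(v)|\quad(v\ne\Start,\End),
\]
and $\kappa_{v,\oplus}=\kappa_{v,\ominus}=1$ for all $v\ne\End$.

\emph{The map $\varphi$.} For $v\ne\End$ and any row $r$, the \emph{home} of
$(v,r)$ is the cell $(\eta_v,r,v)$. Define its \emph{range} by
\[
 I(v,r)=\begin{cases}
 \{(\xi_v,r,u):u\in\In(v)\}&\text{if $v\ne\Start$ and $\kappa_{v,r}=1$},\\
 \{(1,\ominus,\mathsf c)\}&\text{if $(v,r)=(\Start,\ominus)$},\\
 \emptyset&\text{otherwise}.
 \end{cases}
\]
Put $\varphi(1)=\varphi(2)=0$ and $\varphi(3)=2$, and let $\varphi$ send
each range to its home. For every other cell $s$, in increasing order, let
$\varphi(s)$ be the cell of column $\mathsf w$ in the same block and row as
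$\varphi(s-1)$.

Each nonempty range is an interval of cells. By
Definition~\ref{def:layout}(1), the homes of successive nonempty ranges lie
in strictly later rows, where rows are ordered through all the blocks. The
first of these homes lies after the row containing cell $2$. Hence
$\varphi$ is nondecreasing.

\emph{Probes and deposits.} Both patterns have a probe in cell $1$, and a
probe in cell $(\xi_v,r,u)$ whenever the edge $(u,v)$ reads $r$. For each
positive exit $(u,\End)$, the pattern $B$ has a probe in
$(\xi_{\End},\oplus,u)$ and the pattern $A$ has a probe in
$(\xi_{\End},\ominus,u)$. For each negative exit these two assignments are
exchanged. There are no other probes.

Each cell $(\xi,\ominus,\mathsf c)$, for $1\le\xi\le M$, receives one
deposit. The home of $(v,r)$ receives
\[
 \lambda_{v,r}-\sum_{s\in I(v,r)}(2+\beta_s)
\]
deposits. This number is nonnegative by Definition~\ref{def:network}(3) and
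the choices for the extra rows. It is the same for $A$ and $B$, since the
probes of the exits lie in no range. So far we have used at most $1+|E|$
probes and at most $M+2|E|+3+\sum_v\sum_{r=1}^R\lambda_{v,r}$ deposits.
By~\eqref{eq:room}, we reach the total $\ell$ by placing a positive number
of deposits in cell $N$. There are no other deposits.

Conditions~\eqref{eq:normalization} hold. The patterns are distinct,
because the two walls of an in-cell probed by an exit have consecutive
values in only one of them.

\emph{Contents.} Fix an itinerary. By~\eqref{eq:contents}, the out-cells of
column $\mathsf a$ have content $0$, and the out-cells
$(\xi,\ominus,\mathsf c)$ have content $1$. In the column of a station,
only homes can have nonzero content. Write $c_t(v,r)$ for the content of
the home of $(v,r)$. For an edge $(u,v)$ and $t\ge1$, the in-cell
$(\xi_v,r,u)$ of window $t$ thus receives $c_{t-1}(u,r)$ old entries if
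$\delta_t=\delta(u,v)$, and none otherwise. It follows that
$c_0(v,r)=\lambda_{v,r}$ and, for $t\ge1$,
\begin{equation}\label{eq:homes}
 c_t(v,r)=\lambda_{v,r}
 +\kappa_{v,r}\sum_{u\in\In(v)}[\delta_t=\delta(u,v)]\,c_{t-1}(u,r).
\end{equation}
The one exception is $(v,r)=(\Start,\ominus)$. Its range lies in the first
block, which is shared for every shift, and receives exactly one old entry.
Thus $c_t(\Start,\ominus)=3$ for all $t\ge1$. In particular, the contents of
the homes do not depend on $U_0,\ldots,U_m$.

Put $\sigma_t(v)=c_t(v,\oplus)-c_t(v,\ominus)$. Then
$\sigma_0(v)=[v=\Start]$, and for $t\ge1$ and every $v\ne\End$,
\[
 \sigma_t(v)=\sum_{u\in\In(v)}[\delta_t=\delta(u,v)]\,\sigma_{t-1}(u).
\]
The labels are distinct, so induction on $t$ gives
\begin{equation}\label{eq:signal}
 \sigma_t(v)=[\,\delta_1,\ldots,\delta_t
 \text{ are the labels of a walk from $\Start$ to $v$}\,].
\end{equation}
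Along such a walk, \eqref{eq:homes} agrees with~\eqref{eq:registers}, so
$c_t(v_t,r)=\rho_t(r)$ for $1\le r\le R$.

\emph{Cancellation.} Consider the factor with index $t$
in~\eqref{eq:product}. The probe in cell $1$ contributes $1$. The probe of
an edge contributes $1$ unless $\delta_t$ is the label of that edge. Hence
the factor is $1+c_{t-1}(u,r)$ if $\delta_t$ labels an edge $(u,v)$ that
reads $r$. It is $1+c_{t-1}(u,\oplus)$ or $1+c_{t-1}(u,\ominus)$, depending
on $U_t$, if $\delta_t$ labels an exit $(u,\End)$. In all other cases it
is $1$.

Pair each itinerary that has $U_m=B$ with the itinerary obtained by changing
$U_m$ to $A$. By Lemma~\ref{lem:count}, their clusters have the same type
and opposite weights. If $m=0$, they cancel. If $m\ge1$, the two
products~\eqref{eq:product} differ only in the factor with index $m$. The
difference of these factors is zero unless $\delta_m$ labels an exit
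$(u,\End)$, and then it is $\sigma_{m-1}(u)$ times the sign of the exit.

By~\eqref{eq:signal}, the pair therefore cancels unless
$\delta_1,\ldots,\delta_m$ are the labels of a run $\omega$. In that case
none of the first $m-1$ labels belongs to an exit, and the corresponding
factors in~\eqref{eq:product} are the factors of the edges of $\omega$. The
pair contributes $(-1)^m\wt(\omega)$ for each of the $2^m$ choices of
$U_0,\ldots,U_{m-1}$. This proves~\eqref{eq:realization}.
\end{proof}

\section{A signed simulation of counter machines}\label{sec:machines}

A network cannot test a register and branch on the result. We now show that
such a test can still be carried out by cancellation between runs.

A \emph{two-counter machine} has finitely many states, including an initial
state $q_0$ and two halting states $\acc$ and $\rej$. Its two counters hold
nonnegative integers and are initially zero. Each nonhalting state carries
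an instruction of one of two kinds, where $j\in\{1,2\}$:
\begin{itemize}
\item \emph{increment}: add one to counter $j$ and go to $q'$;
\item \emph{test}: if counter $j$ is zero, go to $q'$; otherwise subtract
one from it and go to $q''$.
\end{itemize}
A \emph{move} is the execution of one instruction. We use the following
classical result.

\begin{theorem}[Minsky~{\cite[Chapter~14]{Minsky}}]\label{thm:minsky}
From a Turing machine and its input, one can compute a two-counter machine
that accepts, rejects or runs forever exactly when the Turing machine does.
\end{theorem}

By adding instructions, we may and do assume that a machine empties both
counters before it halts.

Given a machine $\mach$, we define a network with four registers, named
$1^+,1^-,2^+,2^-$. Write $h_j=\rho(j^+)-\rho(j^-)$. Unless stated otherwise,
a station has $\kappa_{v,r}=1$ and $\lambda_{v,r}=\Lambda$ for all $r$, so
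it does not change $h_1$ or $h_2$. Here $\Lambda$ is three times the total
number of stations, including any that are added in
Section~\ref{sec:proof}.

Besides $\Start$ and $\End$, there is a station $(q,\varepsilon)$ for each
state $q$ and each $\varepsilon=\pm1$. We call these stations \emph{hubs}.
There is an edge from $\Start$ to $(q_0,1)$. There is an exit of sign
$\varepsilon$ from $(\acc,\varepsilon)$, and an exit of sign $-\varepsilon$
from $(\rej,\varepsilon)$.

Let $q$ be a nonhalting state whose instruction concerns counter $j$. For
each $\varepsilon$ and each line of Table~\ref{tab:moves} belonging to that
instruction, add a new \emph{move station} $v$ and two edges
\[
 (q,\varepsilon)\longrightarrow v\longrightarrow
 (\text{next state},\ \varepsilon\cdot\text{sign}).
\]
The first edge reads the register shown in the table, and the second reads
nothing.

\begin{table}[ht]
\centering
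\caption{The move stations of an instruction on counter $j$.}
\label{tab:moves}
\begin{tabular}{@{}lcccll@{}}
\toprule
Instruction&Next state&Sign&Reads&Data at $v$&New $h_j$\\
\midrule
increment&$q'$&$+$&&$\lambda_{v,j^+}=\Lambda+1$&$h_j+1$\\
&$q'$&$-$&&default&$h_j$\\
\midrule
test&$q'$&$+$&&$\kappa_{v,j^\pm}=\lambda_{v,j^\pm}=0$&$0$\\
&$q''$&$+$&$j^+$&$\lambda_{v,j^-}=\Lambda+1$&$h_j-1$\\
&$q''$&$-$&$j^-$&$\lambda_{v,j^-}=\Lambda+1$&$h_j-1$\\
\bottomrule
\end{tabular}
\end{table}

Only hubs and $\End$ can have more than one incoming edge. A move station
has one outgoing edge, $\Start$ precedes only one hub, and only halting
hubs precede $\End$. Thus Definition~\ref{def:network}(4) holds, and the
other conditions are immediate. A run that visits $t$ move stations has
$2t+2$ edges.

The proof of the next lemma represents the counter value $m$ by the
polynomial $(\zeta-1)^m$. This change of basis is familiar from Doi's
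formalism for reaction kinetics~\cite{Doi}. Its use here is that resetting
a register becomes an exact test for zero.

\begin{lemma}\label{lem:simulation}
Let $W_t$ be the total weight of the runs that visit $t$ move stations.
Then $W_t>0$ if $\mach$ accepts after exactly $t$ moves, $W_t<0$ if it
rejects after exactly $t$ moves, and $W_t=0$ otherwise.
\end{lemma}

\begin{proof}
For a state $q$, define the Laurent polynomial
\[
 F_{t,q}(\zeta_1,\zeta_2)
 =\sum\varepsilon\cdot(\text{product of the factors})\cdot
 \zeta_1^{h_1}\zeta_2^{h_2}.
\]
The sum is over the walks from $\Start$ that visit $t$ move stations and end
at a hub $(q,\varepsilon)$, and $h_1,h_2$ are taken at the end of the walk.
Thus $F_{0,q}=[q=q_0]$.

Extend each of these walks through one more move station. For an increment,
the two lines of Table~\ref{tab:moves} together contribute
$(\zeta_j-1)F_{t,q}$ to $F_{t+1,q'}$. For a test, the first line contributes
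$F_{t,q}|_{\zeta_j=1}$ to $F_{t+1,q'}$. The other two lines both lower $h_j$
by one, and their signed factors add up to
\[
 \bigl(1+\rho(j^+)\bigr)-\bigl(1+\rho(j^-)\bigr)=h_j.
\]
Together they contribute $\partial F_{t,q}/\partial\zeta_j$ to
$F_{t+1,q''}$.

We claim that if $\mach$ is in state $q$ with counters $m_1,m_2$ after $t$
moves, then
\[
 F_{t,q}=C_t\,(\zeta_1-1)^{m_1}(\zeta_2-1)^{m_2}
\]
for a positive integer $C_t$, and the polynomials of all other states vanish
at time $t$. This holds for $t=0$, and an increment preserves it. For a test
with $m_j=0$, the substitution $\zeta_j=1$ leaves the polynomial unchanged
and the derivative is zero. For a test with $m_j>0$, the substitution gives
zero, while the derivative lowers $m_j$ by one and multiplies $C_t$ by
$m_j$. The claim follows by induction. A halting hub leads to no move
station, so all the polynomials vanish at times after $\mach$ has halted.

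Finally, $W_t=F_{t,\acc}(1,1)-F_{t,\rej}(1,1)$. Since $\mach$ halts with
empty counters, this is $C_t$, $-C_t$ or $0$ in the three cases of the
statement.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to choose a layout in which the runs that cancel in
Lemma~\ref{lem:simulation} have the same type. We also add three runs that
put $A$ ahead at finite horizons without changing the advantage. They come
from the identity $z+(1-z)=1$, in the form
\begin{equation}\label{eq:free}
 (i+1)f_{i+1,j}+(j+1)f_{i,j+1}=f_{i,j}.
\end{equation}

\subsection{The layout}
To the network of Section~\ref{sec:machines}, add three internally disjoint
paths $P_1,P_2,P_3$ from $\Start$ to $\End$. They have $6$, $7$ and $7$ new
interior stations, respectively, and their exits are positive. We specify
their weights below. Definition~\ref{def:network}(4) continues to hold,
since each new station has one incoming and one outgoing edge. The graph is
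now fixed, and so are
\[
 \nu=|V|-1,\qquad p=6(|V|+4).
\]

Let $H\ge2^{\nu+2}$ be an integer, to be chosen later. Assign a number
$\gamma_v$ to every station $v\ne\Start$ as follows:
\[
 \gamma_v=\begin{cases}
 3H&\text{for the interior stations of $P_1$},\\
 2^\nu-1&\text{for the first interior station of $P_2$},\\
 2H-2^\nu+1&\text{for the second interior station of $P_2$},\\
 H&\text{for all other stations}.
 \end{cases}
\]
Give the stations the indices $\iota(v)=0,1,\ldots,\nu$, beginning with
$\Start$ and continuing in weakly decreasing order of $\gamma_v$. The order
among equal values is fixed independently of $H$. The first interior station
of $P_2$ has index $\nu$. Put
\[
 M=4H,\qquad\eta_v=4H-2^\nu+2^{\iota(v)},\qquad
 \xi_{\Start}=1,\qquad\xi_v=\eta_v-\gamma_v\quad(v\ne\Start).
\]

\begin{lemma}\label{lem:layout}
These numbers form a layout, and the only edge with label zero is the first
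edge of $P_2$. The labels of a run with interior stations
$v_1,\ldots,v_{m-1}$ add up to
\begin{equation}\label{eq:telescope}
 \theta+\gamma_{v_1}+\cdots+\gamma_{v_{m-1}},
\end{equation}
where $\theta=\eta_{\Start}-\xi_{\End}$ satisfies $0<\theta<H$.
\end{lemma}

\begin{proof}
For $v\ne\Start$ we have $1<H-2^\nu<\xi_v<\eta_v\le M$. Both $\eta_v$ and
$\xi_v$ increase strictly with $\iota(v)$. This gives
Definition~\ref{def:layout}(1). The labels are
\[
 \delta(u,v)=\gamma_v+2^{\iota(u)}-2^{\iota(v)},\qquad
 \bigl|2^{\iota(u)}-2^{\iota(v)}\bigr|\le2^\nu-1.
\]
They are nonnegative because $\gamma_v\ge2^\nu-1$. A label is zero exactly
when $\iota(u)=0$ and $\iota(v)=\nu$.

Different values of $\gamma$ differ by more than $2^{\nu+1}$. Two edges with
the same label therefore have the same $\gamma_v$ and the same difference
$2^{\iota(u)}-2^{\iota(v)}$. A nonzero difference of two powers of two
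determines both powers, so the edges coincide.

The sum~\eqref{eq:telescope} follows by pairing $\eta_{v_t}$ with
$\xi_{v_t}$ at each interior station. Finally,
$\theta=H+1-2^{\iota(\End)}$ lies strictly between $0$ and $H$.
\end{proof}

\subsection{The three extra runs}
Take $\ell=14pH+1$. Then
\[
 N=4pH,\qquad k=30pH+1,\qquad k-2N=22pH+1.
\]
The path $P_1$ has seven edges, and the numbers $\gamma_v$ of its interior
stations add up to $18H$. The paths $P_2$ and $P_3$ have eight edges, and
for each of them the sum is $7H$. By~\eqref{eq:type}
and~\eqref{eq:telescope}, the length of $P_1$ is
\[
 n_0=220pH+2p\theta+8<8k,
\]
and the length of each of $P_2$ and $P_3$ is $n_0+1$. Put $j_0=n_0-9$. Only
$P_2$ begins with the label zero, so the types of the three runs are
\[
 (8,j_0),\qquad(9,j_0),\qquad(8,j_0+1).
\]

We give them the weights
\[
 \wt(P_1)=2,\qquad\wt(P_2)=9,\qquad
 \wt(P_3)=j_0+1=2p\cdot(110H+\theta).
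\]
To produce a factor $w$, we let an interior station reset register $1^+$ to
$w-1$ and let the following edge read it. We do this at the first interior
station of $P_1$ with $w=2$, and at that of $P_2$ with $w=9$. We do it at
the first two interior stations of $P_3$ with $w=2p$ and $w=110H+\theta$.
All other data on the three paths have their default values.

Only the last of these factors depends on $H$. Hence the right-hand side
of~\eqref{eq:room} is at most $115H+C$, where $C$ is computable from $\mach$
and does not depend on $H$. Since $14p>115$, we can compute an
$H\ge2^{\nu+2}$ for which~\eqref{eq:room} holds. Let $A$ and $B$ be the
patterns given by Proposition~\ref{prop:realization}.

\subsection{The lead at every horizon}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We combine~\eqref{eq:lead} with~\eqref{eq:realization}. The three extra runs
contribute $-256$ to $d_{8,j_0}$, then $256\cdot9$ to $d_{9,j_0}$, and
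$256(j_0+1)$ to $d_{8,j_0+1}$. By~\eqref{eq:free}, their total contribution
to $L_n$ is
\[
 -256\int_0^1\bigl(G_{n-n_0+1}-G_{n-n_0}\bigr)f_{8,j_0}\,dz
 =-256\int_0^1g_{n-n_0+1}\,f_{8,j_0}\,dz.
\]

Every other run passes through hubs and move stations only. If it visits
$t$ move stations, it has $2t+2$ edges, its first label is positive, and its
labels add up to $\theta+(2t+1)H$. All such runs therefore have the same
length $n(t)>t$ and the same type $(8,n(t)-9)$. Their total contribution to
the coefficient of that type is $4^{t+1}W_t$. Thus
\begin{equation}\label{eq:final}
 L_n=-256\int_0^1g_{n-n_0+1}\,f_{8,j_0}\,dz
 +\sum_{t\ge0}4^{t+1}W_t\int_0^1G_{n-n(t)+1}\,f_{8,n(t)-9}\,dz.
\end{equation}
By Lemma~\ref{lem:simulation}, the sum is zero if $\mach$ runs forever. If
$\mach$ halts, the sum has a single nonzero coefficient, indexed by the
number $t_0$ of moves that it makes.

Let $n\to\infty$. The first term of~\eqref{eq:final} tends to zero
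by~\eqref{eq:tail}. Hence $L=0$ if $\mach$ runs forever. If $\mach$ halts,
the integral with index $t_0$ is nondecreasing in $n$, and it is positive
once $n\ge n(t_0)$, because $G_m\ge1$ for $m\ge1$. Therefore $L$ is nonzero
and has the sign of $W_{t_0}$. This sign is positive if $\mach$ accepts and
negative if it rejects. Since $L=2\,\Prb(T_B<T_A)-1$, the first assertion
follows.

Now suppose that $\mach$ makes at least $t$ moves, and let $n\le t$. If
$\mach$ halts, then $n\le t_0<n(t_0)$, so in either case the sum
in~\eqref{eq:final} vanishes. Neither $A$ nor $B$ is increasing.
By~\eqref{eq:g-positive}, the first term is zero for $n<n_0$ and negative
for $n\ge n_0$. As $n_0<8k$, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Apply Theorem~\ref{thm:main} to a machine whose initial instruction
increments a counter and returns to the initial state. It runs forever, so
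$L=0$ and $L_n<0$ for every $n\ge8k$.
\end{proof}

For every machine, some $L_n$ is nonzero, either because $L\ne0$ or by the
second assertion of Theorem~\ref{thm:main}. So none of our pairs
satisfies~\eqref{eq:criterion}. On the other hand, if the exits of
$P_1,P_2,P_3$ are deleted, then the first term of~\eqref{eq:final}
disappears, and~\eqref{eq:criterion} holds exactly when $\mach$ runs
forever. The criterion is therefore undecidable as well.

\subsection{Consequences}
We use the standard facts that the set of accepting Turing computations is
complete among recursively enumerable sets, that the set of nonhalting ones
is complete among their complements, and that no computable set separates
the accepting computations from the rejecting ones~\cite[Chapter~7]{Rogers}.
The two kinds of completeness are written $\Sigma^0_1$ and $\Pi^0_1$.

\begin{corollary}\label{cor:complete}
The set of fair pairs $(A,B)$ is $\Pi^0_1$-complete, and the set of pairs
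that favor $B$ is $\Sigma^0_1$-complete. No algorithm can name, for every
pair, a player whose winning probability is at least $1/2$.
\end{corollary}

\begin{proof}
The rational numbers $L_n$ and $\Prb(T>n)$ can be computed by listing
$\Sn_n$. By~\eqref{eq:tail}, a game is fair if and only if
$|L_n|\le\Prb(T>n)$ for every $n$. It favors $B$ if and only if
$L_n>\Prb(T>n)$ for some $n$. Thus the two sets belong to the stated
classes, and Theorems~\ref{thm:minsky} and~\ref{thm:main} show that they are
complete. An algorithm as in the last assertion would name $B$ for every
accepting machine and $A$ for every rejecting one. It would thus separate
accepting from rejecting computations.
\end{proof}

A pattern always ties with its complement~\cite[Observation~3.2]{EL}. It is
therefore also undecidable whether one given response to $A$ is better than
another. The next corollary limits what can be learned from finite horizons.

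\begin{corollary}\label{cor:small}
Let $\psi$ be a computable function with positive integer values. There are
an integer $k$ and distinct $A,B\in\Sn_k$ such that
\[
 0<L<\frac1{\psi(k)},\qquad\text{while}\qquad
 L_n\le0\quad\text{for every }n\le\psi(k).
\]
The last inequality is strict for $8k\le n\le\psi(k)$.
\end{corollary}

\begin{proof}
Put $\Psi(k)=k\cdot k!\cdot\psi(k)$. Some accepting machine makes at least
$\Psi(k)$ moves, where $k$ is the length assigned to it by
Theorem~\ref{thm:main}. Otherwise we could decide acceptance by running
each machine for that many moves. For this machine $L>0$, the assertions
about $L_n$ hold, and $L_{\Psi(k)}\le0$. By~\eqref{eq:tail},
\[
 L\le\Bigl(1-\frac2{k!}\Bigr)^{k!\,\psi(k)}\le e^{-2\psi(k)}
 <\frac1{\psi(k)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:zfc}
If ZFC is consistent, then there is a fair pair of permutations whose
fairness cannot be proved in ZFC.
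\end{corollary}

\begin{proof}
An unfair pair has a finite certificate, namely an $n$ with
$|L_n|>\Prb(T>n)$, and ZFC verifies this certificate. By consistency, ZFC
proves fairness only for fair pairs. If it proved fairness for all of them,
listing its proofs would enumerate the fair pairs. This contradicts
Corollary~\ref{cor:complete}.
\end{proof}

\section{Further questions}\label{sec:questions}

We made no attempt to keep the patterns short, and those of
Theorem~\ref{thm:fair} have more than $10^{10}$ entries. That theorem needs
only the identity~\eqref{eq:free} and no simulation, so much shorter
examples may exist.

\begin{question}\label{q:short}
What is the least $k$ for which some fair pair in $\Sn_k$
violates~\eqref{eq:criterion}?
\end{question}

The simulation uses overlaps whose length grows with the machine. At the
other extreme, suppose that two targets never share more than one position.
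The only tight clusters are then $A$ and $B$ themselves. If their first
entries are $a$ and $b$, Lemma~\ref{lem:lead} gives
\[
 L=\int_0^1\Bigl(\sum_{m\ge1}g_m(z)\Bigr)
 \bigl(f_{b-1,k-b}(z)-f_{a-1,k-a}(z)\bigr)\,dz.
\]
The game is fair when $a=b$, in agreement with~\cite{EL}. When $a\ne b$ the
integrand changes sign, and we do not know how to test whether the integral
vanishes.

\begin{question}\label{q:bounded}
Fix $r\ge1$. Is fairness decidable for pairs in which two targets never
share more than $r$ positions?
\end{question}

\end{document}
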